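\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem-a}{Theorem A}
\newtheorem*{theorem-b}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}

\begin{document}

\title[Short proofs for $F$-structures]{Short Proofs of the Moosa--Scanlon Theorems on $F$-structures and Integral Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moosa and Scanlon proved quantifier elimination and stability for certain modules over a finite extension $\ZZ[F]$ of the integers, equipped with predicates for sums of $F$-orbits and submodules. We give a short proof, in which the exponents of $F$ are kept as a second sort. We also give a short proof of their Mordell--Lang theorem for semiabelian varieties over finite fields.
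\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, a subvariety $X$ of a semiabelian variety $G$ meets a finitely generated subgroup $\Gamma$ in a finite union of cosets. This is the Mordell--Lang conjecture, proved by Faltings and Vojta. In characteristic $p$ the Frobenius map gives counterexamples: the line $x+y=1$ in $\mathbb G_m^2$ meets the group generated by $(t,1-t)$ in the Frobenius orbit of that point. Hrushovski~\cite{Hr} traced all such behaviour to varieties over finite fields, and Moosa and Scanlon~\cite{MS02,MS04} determined what happens there. If $G$ is defined over a finite field and $\Gamma$ is invariant under the Frobenius $F$, then $X\cap\Gamma$ is built from cosets and sums of $F$-orbits. They also proved that these sets generate a stable structure with quantifier elimination, not only on $\Gamma$ but on a general class of $\ZZ[F]$-modules. We reprove both theorems, stated below as Theorems~B and~A respectively, without using any result from their paper.

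The original proof of Theorem~A describes, uniformly in $b$, the solutions of $\sum F^{r_i}a_i=b$. It goes on to describe intersections and coverings of translates uniformly, and then develops a dimension and a degree in order to define types. The only other proofs we know concern special cases, such as the stability of $(\ZZ,+,q^\NN)$, obtained by Poizat~\cite{Po} and by Palac\'{\i}n and Sklinos~\cite{PS}. The latter use a theorem of Casanovas and Ziegler~\cite{CZ} on formulas whose quantifiers range over a distinguished subset.

Our proof needs no uniformity statement and no analysis of types. We allow variables for the exponents and work with relations of the form
\[
\exists s\ \bigl(\theta(r,s)\ \wedge\ \tilde x-b-\textstyle\sum_i F^{s_i}a_i\in H\bigr),
\]
where $\theta$ is a condition on exponents, $H$ is a submodule, and $\tilde x$ is a list of variables \emph{in which repetitions are allowed}. These relations are closed under conjunction and existential quantification for formal reasons. Negation is handled by solving a single equation $b+\sum F^{r_i}a_i=0$ and by one counting argument. Stability comes from the identity $u+v=(u+v')+(u'+v)-(u'+v')$.

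Several ingredients are borrowed. The translation into the successor structure on $\NN$, the use of $F$-divisibility to merge exponents, and the induction in Proposition~\ref{convert} come from~\cite{MS02}. The passage between orbits and cycles comes from~\cite{MS04}. Keeping quantifiers over a small set is the idea of~\cite{CZ,PS}, and discarding subgroups of infinite index by Neumann's lemma follows the Baur--Monk elimination for modules~\cite{Ba}.

For Theorem~B we keep the induction on dimension of~\cite{MS02}. Its two geometric steps, the first of which is due to Abramovich and Voloch~\cite{AV}, are carried out in~\cite{MS02} in saturated extensions of fields. We get both from one count of transcendence degrees for the Faltings--Zhang difference map, which is familiar from~\cite{Zh}. Bell, Ghioca and Moosa~\cite{BGM} have a different proof by finite automata. It is longer, but it is effective and applies to more groups.

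\section{Set-Up and Statements}

Throughout, $R=\ZZ[F]$ is a ring that is finitely generated as an abelian group, and $0\in\NN$.

\begin{definition}\label{defs}
An \emph{$F$-space} is a finitely generated $R$-module $M$ for which $F^\infty M:=\bigcap_nF^nM$ is finite. For $a\in M$ and $\delta>0$ put
\[
S(a;\delta)=\{0\}\cup\{F^{\delta n}a:n\in\NN\},\qquad
C(a;\delta)=\Bigl\{\sum_{0\le i<n}F^{\delta i}a:n\in\NN\Bigr\}.
\]
An \emph{$F$-set} in $M$ is a finite union of sets
\[
b+S(a_1;\delta_1)+\dots+S(a_d;\delta_d)+H,
\]
with $b,a_i\in M$ and $H$ a submodule. It is \emph{groupless} if every $H$ is $0$. A \emph{cycle set} is defined like an $F$-set, with $C$ in place of $S$. The \emph{$F$-structure} $(M,\cS)$ has a predicate for every $F$-set in every $M^k$, $k\ge0$.
\end{definition}

\begin{lemma}\label{spaces}
Finite products, submodules and quotients of $F$-spaces are $F$-spaces. For each submodule $U$ of an $F$-space $W$ there is a $c$ such that
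\begin{equation}\label{c}
F^nw\in U\ \Longrightarrow\ F^cw\in U\qquad(w\in W,\ n\in\NN).
\end{equation}
\end{lemma}

\begin{proof}
Products and submodules are clear. By Krull's intersection theorem, some $u\in1+FR$ kills $F^\infty(W/U)$. The kernel of $u$ on $W$ lies in $F^\infty W$ and so is finite. Thus $u$ is bijective on the finite-dimensional space $W\otimes\QQ$, hence on $(W/U)\otimes\QQ$, and its kernel on $W/U$ is finite. Finally, \eqref{c} says that the kernels of the powers of $F$ on $W/U$ stabilise.
\end{proof}

These are the two theorems.

\begin{theorem-a}
For every $F$-space $M$, the theory of $(M,\cS)$ admits quantifier elimination and is stable. Its definable sets are the boolean combinations of cycle sets, and both conclusions also hold in the language of cycle sets \emph{(Theorems~\ref{qe} and~\ref{stable}, and Corollary~\ref{cycles})}.
\end{theorem-a}

\begin{theorem-b}
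Let $G$ be a semiabelian variety over $\FF_q$ with Frobenius endomorphism $F$, let $K$ be a finitely generated regular extension of $\FF_q$, and let $\Gamma\le G(K)$ be a finitely generated group with $F\Gamma\subset\Gamma$. For every closed subvariety $X\subset G$, the set $X\cap\Gamma$ is a cycle set in $\Gamma$. Its submodules can be taken of the form $H\cap\Gamma$, with $H$ an algebraic subgroup over $\FF_q$ \emph{(Section~\ref{ml})}.
\end{theorem-b}

Moosa and Scanlon apply these theorems to the stability of an algebraically closed field with a predicate for $\Gamma$, and to uniformity in families. We do not revisit those applications.

\begin{remark}
Our $F$-sets are those of the preprint~\cite{MS02}. Its requirement that $M/H$ be an $F$-space is automatic by Lemma~\ref{spaces}. The published paper~\cite{MS04} uses the name ``$F$-set'' for our cycle sets; see also~\cite[\S2]{BM}. (Admitting the empty sum in $C(a;\delta)$ does not change this class.) It assumes $F^\infty R=0$, in which case Lemma~\ref{spaces} makes every finitely generated module an $F$-space. So Theorem~A covers both versions.

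The finiteness of $R$ over $\ZZ$, assumed in the abstract and introduction of~\cite{MS02}, cannot be dropped. If $M=R$ is a polynomial ring, the definable set $\{y:(F-1)y+1\in S(1;1)\}$ maps onto $\NN$ in $M/(F-1)M=\ZZ$, so the theory is unstable.
\end{remark}

\begin{remark}
Theorem~B is stated in its published form~\cite[Theorem~7.8]{MS04}, because the form in~\cite{MS02}, with $F$-sets in place of cycle sets, is not correct. In the example of the introduction $\Gamma\cong\ZZ$, $F=p$ and $X\cap\Gamma=\{p^n:n\in\NN\}$. An infinite $F$-set contains some $b+S(a;\delta)$ with $a\neq0$. But if $b$ is a power of $p$, then $b+p^{\delta n}a$ is not one for large $n$.
\end{remark}

\section{Definability in $\NN$ and Sums of Orbits}

A \emph{hyperplane} in $\NN^d$ is a set given by one equation $r_i=c$ or $r_j=r_i+c$, where $i\ne j$ and $c\in\NN$. Let $\cN$ be the structure on $\NN$ whose relations are the hyperplanes and the congruences $r\equiv c\pmod\delta$. It eliminates quantifiers. Indeed, to remove $\exists t$ from a conjunction of atomic and negated atomic formulas, solve for $t$ if some equation involves it; otherwise note that the congruence conditions on $t$ have either no solution or infinitely many. The atomic formulas are stable, so $\cN$ is stable. For sets of exponents, \emph{definable} will mean definable in $\cN$.

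A \emph{cell} is the image of a map $\NN^e\to\NN^d$ each of whose coordinates is either constant or of the form $c+\delta_jt_j$, where $c\in\NN$ and $\delta_j>0$ depends only on $j$. Cells are definable.

\begin{definition}
An \emph{exponential map} into an $F$-space $W$ is a map
\[
f\colon\NN^d\to W,\qquad f(r)=b+F^{r_1}a_1+\dots+F^{r_d}a_d,
\]
with $b,a_i\in W$.
\end{definition}

The restriction of $f$ to a hyperplane is an exponential map in $d-1$ variables. Every groupless $F$-set is a finite union of sets $f(Y)$ with $f$ exponential and $Y$ definable.

\begin{proposition}\label{zeros}
The zero set of an exponential map is a finite union of cells.
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Suppose some $a_i$ has a finite $F$-orbit. Then $\NN$ is a finite union of points and arithmetic progressions on each of which $F^{r_i}a_i$ is constant. On each piece we absorb this term into $b$ and apply induction.

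Otherwise take $c$ as in \eqref{c} for $U=0$. No $F^ca_i$ lies in the finite submodule $F^\infty W$. So we can choose $m$ such that no $F^ca_i$ lies in $F^mW$, and such that $b\notin F^mW$ unless $b\in F^\infty W$. Then
\begin{equation}\label{gap}
F^na_i\notin F^{n+m}W\quad\text{for all $n$ and $i$},
\end{equation}
since $F^n(a_i-F^mw)=0$ would give $F^ca_i=F^{m+c}w$.

Let $f(r)=0$ and let $r_i$ be the least coordinate of $r$. Suppose that $r_i\ge m$ and that $r_j\ge r_i+m$ for all $j\ne i$. Then $b\in F^mW$, so $b\in F^\infty W$, so $F^{r_i}a_i\in F^{r_i+m}W$, contradicting \eqref{gap}. Hence every zero lies on one of the hyperplanes $r_i=e$ or $r_j=r_i+e$ with $0\le e<m$. Apply induction on each of these.
\end{proof}

\begin{corollary}\label{equal}
If $f,g$ are exponential maps into $W$ and $H\le W$ is a submodule, then the relation $f(r)-g(s)\in H$ is definable. In particular $g^{-1}(f(Y))$ is definable whenever $Y$ is.
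\end{corollary}

\begin{proof}
The map $(r,s)\mapsto f(r)-g(s)$ is an exponential map into $W/H$.
\end{proof}

The next two propositions translate exponential maps back into $F$-sets and cycle sets.

\begin{proposition}\label{convert}
If $f\colon\NN^d\to W$ is exponential, $Y$ is definable and $H\le W$ is a submodule, then $f(Y)+H$ is a boolean combination of $F$-sets.
\end{proposition}

\begin{proof}
Passing to $W/H$, we may take $H=0$. We use induction on $d$, the case $d=0$ being trivial. Let $\delta$ be a common multiple of the moduli in a quantifier-free definition of $Y$. After splitting $Y$, we may assume that it lies in one residue class $P=\prod_i(e_i+\delta\NN)$. Then either $Y$ or $P\setminus Y$ lies in a finite union of hyperplanes. In the first case induction applies.

In the second case consider the $F$-set $S=b+\sum_iS(F^{e_i}a_i;\delta)$, which contains $f(Y)$. A point of $S\setminus f(Y)$ is either a value of $f$ on one of those hyperplanes, or a value of $f$ with some terms deleted. So $S\setminus f(Y)$ is covered by the images of finitely many exponential maps $g_j$ in fewer than $d$ variables. The sets $Y_j=g_j^{-1}(S\setminus f(Y))$ are definable by Corollary~\ref{equal}, and $f(Y)=S\setminus\bigcup_jg_j(Y_j)$. Again induction applies.
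\end{proof}

\begin{proposition}\label{pullback}
Let $\lambda\colon V\to W$ be a homomorphism of $F$-spaces and let $f\colon\NN^d\to W$ be exponential. Then $\lambda^{-1}(f(\NN^d))$ is a cycle set in which the only submodule is $\ker\lambda$.
\end{proposition}

\begin{proof}
By Proposition~\ref{zeros} in $W/\lambda(V)$, the set of $r$ with $f(r)\in\lambda(V)$ is a finite union of cells. On parametrising one of them, $f$ becomes a map $g(t)=b'+\sum_jF^{\delta_jt_j}a_j'$ from $\NN^e$ to $\lambda(V)$. If $\epsilon_j$ are the unit vectors, then
\[
g(t)=g(0)+\sum_j\ \sum_{0\le i<t_j}F^{\delta_ji}\bigl(g(\epsilon_j)-g(0)\bigr).
\]
Write $g(0)=\lambda(v)$ and $g(\epsilon_j)-g(0)=\lambda(v_j)$. The preimage of $g(\NN^e)$ is then $v+\sum_jC(v_j;\delta_j)+\ker\lambda$.
\end{proof}

\section{Quantifier Elimination}

We first show that sums of orbits are too sparse to cover an infinite module. We use B.~H.~Neumann's lemma~\cite{Ne}: if finitely many cosets of subgroups cover a group, then the reciprocals of their indices add up to at least $1$, where $1/\infty=0$.

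\begin{lemma}\label{cover}
Let $N$ be an $R$-module. For finitely many $i$, let $\lambda_i\colon N\to W_i$ be a homomorphism with infinite image into an $F$-space, and let $f_i\colon\NN^{d_i}\to W_i$ be exponential. Then there is $z\in N$ with $\lambda_i(z)\notin f_i(\NN^{d_i})$ for all $i$.
\end{lemma}

\begin{proof}
Fix $i$, drop it from the notation, and put $U=\lambda(N)$. We have $[U:F^jU]\ge2^j$ for all $j$. Indeed, either the chain $U\supset FU\supset\dots\supset F^jU$ is strict, or $F^jU=F^\infty U$ is finite and the index is infinite. By \eqref{c}, $U\cap F^nW\subset F^{n-c}U$ for $n\ge c$. So $\lambda^{-1}(F^nW)$ has index at least $2^{n-c}$ in $N$.

On the other hand, each term $F^{r_j}a_j$ of $f$ takes at most $n+1$ values modulo $F^nW$. So $\lambda^{-1}(f(\NN^d))$ lies in at most $(n+1)^d$ cosets of $\lambda^{-1}(F^nW)$. For large $n$ we have $\sum_i(n+1)^{d_i}2^{c_i-n}<1$, and Neumann's lemma shows that all these cosets together do not cover $N$.
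\end{proof}

Fix an $F$-space $M$. From now on $x$ is a tuple of variables ranging over $M$, and $r,s$ are tuples of \emph{exponent variables}, ranging over $\NN$.

\begin{definition}
A relation $\varphi(x,r)$ is \emph{basic} if it has the form
\begin{equation}\label{basic}
\exists s\ \bigl(\theta(r,s)\ \wedge\ \tilde x-f(s)\in H\bigr).
\end{equation}
Here $\theta$ is definable in $\cN$, $\tilde x$ is a list of $k\ge0$ variables from $x$ with repetitions allowed, $f\colon\NN^d\to M^k$ is exponential, and $H\le M^k$ is a submodule. A relation is \emph{tame} if it is a boolean combination of basic relations.
\end{definition}

Taking $k=0$ shows that definable conditions on $r$ are basic. The relation $\tilde x-f(r)\in H$ is also basic: let $\theta$ be $s=r$.

\begin{lemma}\label{positive}
Basic relations are closed under conjunction, and under existential quantification over $\NN$ and over $M$.
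\end{lemma}

\begin{proof}
For a conjunction, concatenate the two lists and the two tuples $s$, and use $f_1\times f_2$ and $H_1\times H_2$. To quantify an exponent variable, move it into $s$, with coefficient $0$ in $f$. To quantify a variable $y$ from $x$, replace $H$ by $H+\Delta$, where $\Delta\le M^k$ consists of the tuples having a common value in the places occupied by $y$, and $0$ elsewhere. The resulting relation may still mention $y$, but does not depend on it.
\end{proof}

\begin{lemma}\label{exponent}
Tame relations are closed under existential quantification over $\NN$.
\end{lemma}

\begin{proof}
The negation of \eqref{basic} is equivalent to
\[
\tilde x\notin f(\NN^d)+H\quad\vee\quad\exists s\ \bigl(\theta'(r,s)\wedge\tilde x-f(s)\in H\bigr),
\]
where $\theta'(r,s)$ says that no $s'$ with $f(s')-f(s)\in H$ satisfies $\theta(r,s')$. By Corollary~\ref{equal}, $\theta'$ is definable. So the second disjunct is basic, while the first is tame and does not involve $r$. By Lemma~\ref{positive}, every tame relation is therefore a disjunction of relations $\chi(x)\wedge\varphi(x,r)$ with $\chi$ tame and $\varphi$ basic. An existential quantifier over $\NN$ passes to $\varphi$, where Lemma~\ref{positive} applies.
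\end{proof}

\begin{proposition}\label{module}
If $\varphi(x,y)$ is tame and has no free exponent variables, and $y$ ranges over $M$, then $\exists y\,\varphi$ is tame and has no free exponent variables.
\end{proposition}

\begin{proof}
By Lemma~\ref{positive} we may assume that $\varphi$ is $\varphi_0\wedge\neg\varphi_1\wedge\dots\wedge\neg\varphi_m$ with each $\varphi_i$ basic. Reducing modulo the submodule that occurs in $\varphi_i$, write it as
\[
\mu_i(x)+\lambda_i(y)\in f_i(Y_i),
\]
where $\mu_i,\lambda_i$ are homomorphisms into an $F$-space and $Y_i$ is definable. Let $L(x,y,s)$ be the basic relation $\mu_0(x)+\lambda_0(y)=f_0(s)$, and put
\[
\psi(x,s):=\exists y\ (L\wedge\neg\varphi_1\wedge\dots\wedge\neg\varphi_m).
\]
Then $\exists y\,\varphi$ is $\exists s\,(s\in Y_0\wedge\psi)$. By Lemma~\ref{exponent} it is enough to show that $\psi$ is tame.

Let $N=\ker\lambda_0$. Renumber so that $\lambda_i(N)$ is finite for $1\le i\le\ell$ and infinite for $i>\ell$. Then $N'=N\cap\ker\lambda_1\cap\dots\cap\ker\lambda_\ell$ has finite index in $N$. Let $n_1,\dots,n_h$ represent its cosets.

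Fix $x$ and $s$. The solutions $y$ of $L$, if there are any, form a coset of $N$. Call a solution \emph{bad} if it satisfies one of $\varphi_1,\dots,\varphi_\ell$. This depends only on $y+N'$. Suppose $y$ is a solution that is not bad. Apply Lemma~\ref{cover} to $N'$, the $\lambda_i$, and the maps $f_i-\mu_i(x)-\lambda_i(y)$, for $i>\ell$. It gives $z\in N'$ such that the solution $y+z$ satisfies none of $\varphi_1,\dots,\varphi_m$. So $\psi$ says exactly that some solution is not bad.

For any one solution $y$, the points $y+n_j$ represent all solutions modulo $N'$. Hence $\psi$ is equivalent to
\[
\exists y\,L(x,y,s)\ \ \wedge\ \ \neg\,\exists y\ \Bigl(L(x,y,s)\wedge\bigwedge_{j=1}^h\bigvee_{i=1}^{\ell}\varphi_i(x,y+n_j)\Bigr).
\]
Each $\varphi_i(x,y+n_j)$ is basic, as $\lambda_i(n_j)$ can be absorbed into the constant term of $f_i$. Both quantifiers are thus applied to positive combinations of basic relations, and $\psi$ is tame by Lemma~\ref{positive}.
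\end{proof}

\begin{theorem}\label{qe}
The theory of $(M,\cS)$ admits quantifier elimination.
\end{theorem}

\begin{proof}
Atomic formulas are tame; this includes equality, as the diagonal is a submodule. By Proposition~\ref{module}, every formula $\varphi(x)$ is equivalent to a boolean combination of relations $\tilde x\in f(Y)+H$. These are quantifier-free by Proposition~\ref{convert}. The result may mention further variables on which it does not depend, and we replace each of them by $x_1$. A sentence is equivalent to the predicate for $M^0$ or to its negation.
\end{proof}

\section{Stability}

A \emph{ladder} of length $n$ for a relation $\varphi(x;y)$ consists of tuples $x_1,\dots,x_n$ and $y_1,\dots,y_n$ such that $\varphi(x_i;y_j)$ holds exactly when $i\le j$. Recall that $\varphi$ is stable if its ladders have bounded length, that boolean combinations of stable relations are stable, and that a complete theory is stable if all its formulas are stable in one model.

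\begin{theorem}\label{stable}
The theory of $(M,\cS)$ is stable.
\end{theorem}

\begin{proof}
By the proof of Theorem~\ref{qe}, it is enough to treat relations $\mu(x)+\lambda(y)\in f(Y)$, where $\mu,\lambda$ are homomorphisms into an $F$-space. A ladder of length $n$ gives elements $u_i,v_j$ of that space with $u_i+v_j\in f(Y)$ exactly when $i\le j$. Choose tuples of exponents $r_i,s_j,t$ with
\[
f(r_i)=u_i+v_n,\qquad f(s_j)=u_1+v_j,\qquad f(t)=u_1+v_n.
\]
Then $u_i+v_j=f(r_i)+f(s_j)-f(t)$. So the $r_i$ and the $(s_j,t)$ form a ladder for the relation $f(r)+f(s)-f(t)\in f(Y)$. That relation is definable in $\cN$ by Corollary~\ref{equal}, and $\cN$ is stable. Hence $n$ is bounded.
\end{proof}

It remains to pass to the language of cycle sets.

\begin{corollary}\label{cycles}
The sets definable in $(M,\cS)$ are exactly the boolean combinations of cycle sets. Consequently $M$, with predicates for the cycle sets, also admits quantifier elimination and is stable.
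\end{corollary}

\begin{proof}
By splitting orbits, write an $F$-set as a finite union of sets $f(\NN^d)+H$, with $f$ exponential for a power $F^\delta$ in place of $F$. Proposition~\ref{pullback}, applied with $F^\delta$ to the map $x\mapsto\tilde x+H$, shows that atomic formulas define cycle sets. Theorem~\ref{qe} now gives one inclusion.

Conversely, submodules and addition are definable, so it is enough to define $C(a;\delta)$ in $V=M^k$. Put $c_n=\sum_{i<n}F^{\delta i}a$ and choose $m>0$ with $mV$ torsion-free. The kernel of $F^\delta-1$ lies in $F^\infty V$, so it is finite and meets $mV$ trivially. Therefore
\[
x=c_n\quad\Longleftrightarrow\quad (F^\delta-1)x+a=F^{\delta n}a\ \text{ and }\ x\equiv c_n\pmod{mV}.
\]
Since $c_{n+1}=F^\delta c_n+a$, the class of $c_n$ in the finite module $V/mV$ is eventually periodic in $n$. So $C(a;\delta)$ is a finite union of sets
\[
\bigl\{x\in c+mV:(F^\delta-1)x+a\in\{F^sa:s\in Y\}\bigr\}
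\]
with $Y$ definable in $\cN$. These are definable in $(M,\cS)$ by Proposition~\ref{convert}.
\end{proof}

\section{The Isotrivial Mordell--Lang Theorem}\label{ml}

Let $G$ be a semiabelian variety over $\FF_q$ with Frobenius endomorphism $F$. We identify varieties with their points in a universal domain $\Omega$. Then $F$ is an automorphism of the abstract group $G$ and a Zariski homeomorphism. A closed set $Z$ is defined over $\FF_q$ exactly when $FZ=Z$. It is enough that $FZ\subset Z$, because the chain $Z\supset FZ\supset\cdots$ stabilises. We use three classical facts.

\begin{enumerate}
\item[(i)] A closed set has a smallest field of definition containing $\FF_q$ (Weil). The closure of a set of $L$-rational points is defined over $L$.
\item[(ii)] The map $F-1\colon G\to G$ is surjective (Lang~\cite{La56}).
\item[(iii)] If $A\subset\Omega$ is a finitely generated $\FF_q$-algebra, then $G(A)$ is finitely generated. This is the Lang--N\'eron theorem for the abelian quotient of $G$, together with the unit theorem for its torus~\cite[Chapters~2 and~6]{La83}.
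\end{enumerate}

Call a finitely generated group $\Gamma\le G$ \emph{pure} if, for some finitely generated field $K\supset\FF_q$,
\[
\Gamma\le G(K)\quad\text{and}\quad F\Gamma=\Gamma\cap FG(K).
\]
Every finitely generated subgroup lies in a pure one. Indeed, it lies in $G(A)$ for some normal $A$ as in (iii), and $G(A)$ is pure because $F$ is a finite morphism. If $\Gamma$ is pure, then $F^n\Gamma$ consists of $K^{q^n}$-rational points, and has finite index in $\Gamma$ since $F$ is injective. The field $\bigcap_nK^{q^n}$ is finite, so $F^\infty\Gamma$ is finite.

Put $m=\dim G$, and consider the difference map
\[
D\colon G^{m+1}\to G^m,\qquad D(x_0,\dots,x_m)=(x_1-x_0,\dots,x_m-x_0).
\]
Two tuples have the same image exactly when one is a translate of the other by a single $g\in G$.

\begin{lemma}\label{rigid}
Let $X,Y\subset G$ be closed and defined over $L$, with $Y$ irreducible, and let $(y_0,\dots,y_m)$ be a generic point of $Y^{m+1}$ over $L$. If $g\in G$ and $y_i+g\in X$ for all $i$, then $Y+g\subset X$.
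\end{lemma}

\begin{proof}
The transcendence degree of $(y_0,\dots,y_m)$ over $L(g)$ is at least
\[
(m+1)\dim Y-m>(m+1)(\dim Y-1).
\]
So some $y_i$ is generic in $Y$ over $L(g)$. As it lies in $X-g$, so does all of $Y$.
\end{proof}

\begin{lemma}\label{constant}
If an irreducible closed $X\subset G$ meets a finitely generated group $\Gamma$ in a dense set, then some translate of $X$ is defined over a finite field.
\end{lemma}

\begin{proof}
We may assume that $\Gamma\le G(K)$ is pure. Let $Z$ be the closure of $D(X^{m+1})$. For each $n$, the irreducible set $X$ meets some coset of $F^n\Gamma$ in a dense set. Taking differences gives a dense set of $K^{q^n}$-rational points on $Z$. By (i), $Z$ is defined over the finite field $\bigcap_nK^{q^n}$. Replacing $q$ by a power, we may assume that $FZ=Z$.

Thus $Z$ is also the closure of $D((FX)^{m+1})$. Let $y$ be a generic point of $(FX)^{m+1}$ over a field of definition of $X$. Then $D(y)$ is generic in $Z$, so it lies in the dense constructible subset $D(X^{m+1})$. That is, for some $g$ all the $y_i+g$ lie in $X$. Lemma~\ref{rigid} gives $FX+g\subset X$, and equality holds by dimension. By (ii), $g=Fh-h$ for some $h$. Then $F(X+h)=X+h$.
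\end{proof}

\begin{lemma}\label{descent}
Let $X\subset G$ be closed and irreducible with $FX=X$, and suppose that $X+g=X$ only for $g=0$. If $\Gamma\le G(K)$ is pure, then $X\cap(\Gamma\setminus F\Gamma)$ is not dense in $X$.
\end{lemma}

\begin{proof}
Let $x$ be a generic point of $X^{m+1}$ over $\FF_q$. An automorphism of $\Omega$ over $\FF_q(D(x))$ preserves $X$ and translates all the $x_i$ by the same $g$. By Lemma~\ref{rigid}, $X+g=X$, so $g=0$. Thus $x_0$ is purely inseparable over $\FF_q(D(x))$. Hence there are $c\in\NN$ and a rational map $\rho$ over $\FF_q$, from the closure of $D(X^{m+1})$ to $G$, such that
\[
F^cy_0=\rho(D(y))
\]
for all $y$ in a dense open set $U\subset X^{m+1}$.

Suppose the lemma fails. Then $X\cap(\gamma+F^{c+1}\Gamma)$ is dense in $X$ for some $\gamma\in\Gamma\setminus F\Gamma$. Choose $y\in U$ with all its coordinates in this set. Then $D(y)$ is rational over $K^{q^{c+1}}$, and hence so is $F^cy_0$. It follows that $y_0\in\Gamma\cap FG(K)=F\Gamma$, contradicting $\gamma\notin F\Gamma$.
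\end{proof}

Call a subset of $G$ \emph{special} if it has the form
\begin{equation}\label{special}
b+\Bigl\{\sum_{i=1}^dF^{\delta r_i}a_i:r\in\NN^d\Bigr\}+H,
\end{equation}
where $b,a_i\in G$, $\delta>0$, and $H$ is an algebraic subgroup with $F^\delta H=H$. The following statement is convenient for induction because it allows $\Gamma$ to be enlarged at will.

\begin{proposition}\label{sandwich}
For every closed $X\subset G$ and every finitely generated $\Gamma\le G$, there is a finite union $E$ of special sets with $X\cap\Gamma\subset E\subset X$.
\end{proposition}

\begin{proof}
We use induction on $\dim X$, for all $G$, $q$ and $\Gamma$ at once. Finite $X$ are trivial. Passing to the components of the closure of $X\cap\Gamma$, we may assume that $X$ is irreducible and that $X\cap\Gamma$ is dense. We are free to enlarge $\Gamma$, to translate $X$ (adjoining the translation to $\Gamma$), and to replace $q$ by a power. By Lemma~\ref{constant} we may therefore assume that $FX=X$.

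The stabiliser $H=\{g:X+g=X\}$ then satisfies $FH=H$. Under $G\to G/H$, the set $X$ is the preimage of its image, and preimages of special sets are special. So we may assume that $H=0$, and then that $\Gamma$ is pure.

By Lemma~\ref{descent}, the closure $Y$ of $X\cap(\Gamma\setminus F\Gamma)$ has smaller dimension than $X$. Since $F^{-1}X=X$,
\[
X\cap\Gamma\ \subset\ (X\cap F^\infty\Gamma)\ \cup\ \bigcup_{n\ge0}F^n(Y\cap\Gamma).
\]
The first set on the right is finite. By induction, $Y\cap\Gamma$ is covered by finitely many special subsets of $X$. Let $b+E_0$ be one of them, written as in \eqref{special}. It is enough to cover $\bigcup_nF^n(b+E_0)$ by finitely many special subsets of $X$.

As $F^\delta E_0\subset E_0$, the closure $Z$ of $E_0$ satisfies $F^\delta Z=Z$. Hence
\[
F^{\delta n}b+Z=F^{\delta n}(b+Z)\subset X\quad\text{for all }n.
\]
So the special set $E_1=\{F^{\delta n}b:n\in\NN\}+E_0$ lies in $X$, and it contains every $F^{\delta n}(b+E_0)$. The sets $E_1,FE_1,\dots,F^{\delta-1}E_1$ give the required cover.
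\end{proof}

\begin{proof}[Proof of Theorem~B]
By Proposition~\ref{sandwich}, it is enough to describe the intersection of $\Gamma$ with a special set \eqref{special}. Choose a pure group $W$ containing $\Gamma$, $b$ and the $a_i$. It is an $F^\delta$-space over the subring of $\operatorname{End}(W)$ generated by $F^\delta$, and $\Gamma$ and $H\cap W$ are submodules. Apply Proposition~\ref{pullback}, with $F^\delta$ in place of $F$, to $\Gamma\to W/(H\cap W)$. The intersection becomes a finite union of sets
\[
\gamma+C(\gamma_1;\delta_1)+\dots+C(\gamma_e;\delta_e)+(H\cap\Gamma),\qquad\gamma,\gamma_j\in\Gamma.
\]
Finally, the closure $H'$ of $H\cap\Gamma$ is an algebraic subgroup with $H'\cap\Gamma=H\cap\Gamma$. It is defined over $K$, and also over $\FF_{q^\delta}$ because $F^\delta H'\subset H'$. By (i) it is defined over $K\cap\FF_{q^\delta}=\FF_q$. In particular $H'\cap\Gamma$ is invariant under $F$.
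\end{proof}

\end{document}
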